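\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\acts}{\curvearrowright}

\title[Continuous orbit equivalence rigidity]{An elementary proof of continuous orbit equivalence rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B05; Secondary 37A20, 20F16}

\begin{document}

\begin{abstract}
X.~Li proved that almost $\Z G$-projective actions of torsion-free groups are rigid under continuous orbit equivalence with actions of finitely generated nilpotent groups, and, if $G$ is a duality group, with actions of finitely generated solvable groups (in both cases apart from a cyclic exception). We give one short, self-contained proof of both theorems. It uses an integer-valued invariant measure and a computation with functions modulo constants. These replace Gromov's polynomial growth theorem, the theory of duality groups, non-abelian cohomology and F{\o}lner sets. The duality and finite generation hypotheses turn out to be unnecessary.
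\end{abstract}

\maketitle

\section{Introduction}

A crossed product, together with its canonical commutative subalgebra, records the orbit structure of a free action. It is natural to ask when the action itself can be recovered from this information. In ergodic theory, this question has led to the rigidity theorems of Furman \cite{Fur}, Popa \cite{Popa} and many others. In topological dynamics, it was treated by Boyle and Tomiyama \cite{BT} for actions of $\Z$, and Li \cite{Li} began its study for general groups. The purpose of this paper is to give an elementary proof of Li's two main theorems.

Let us fix the terminology. Groups are countable and discrete, and a \emph{system} is an action by homeomorphisms on a non-empty compact Hausdorff space. A system is \emph{topologically free} if only the identity fixes a non-empty open set pointwise. Two systems $G \acts X$ and $H \acts Y$ are \emph{continuously orbit equivalent} if there are a homeomorphism $\varphi\colon X \to Y$ and continuous maps $a\colon G \times X \to H$ and $b\colon H \times Y \to G$ with
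\[
\varphi(g.x) = a(g,x).\varphi(x), \qquad \varphi^{-1}(h.y) = b(h,y).\varphi^{-1}(y).
\]
They are \emph{conjugate} if some homeomorphism $X \to Y$ is equivariant with respect to some isomorphism $G \to H$. Following \cite{Li}, we call $G \acts X$ \emph{almost $\Z G$-projective} if the constant functions have a projective complement in the $\Z G$-module $C(X,\Z)$. Bernoulli actions of torsion-free groups are the basic examples.

\begin{theorem}[{\cite[Theorems~1.3 and~1.4]{Li}}]
\label{Li}
Let $G \acts X$ and $H \acts Y$ be continuously orbit equivalent, topologically free systems, with $G \acts X$ almost $\Z G$-projective. The systems are conjugate in each of the following cases:
\begin{itemize}
\item[(i)] $G$ is torsion-free, and $H$ is finitely generated, nilpotent and not virtually infinite cyclic;
\item[(ii)] $G$ is a duality group other than $\Z$, and $H$ is finitely generated and solvable.
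\end{itemize}
\end{theorem}

We prove the following statement, which contains both cases.

\begin{theorem}
\label{main}
Let $G$ be torsion-free and $H$ solvable, not both infinite cyclic. Let $G \acts X$ and $H \acts Y$ be continuously orbit equivalent, topologically free systems, with $G \acts X$ almost $\Z G$-projective. Then the systems are conjugate.
\end{theorem}

The excluded case $G \cong H \cong \Z$ is the setting of \cite{BT}. Our proof keeps Li's overall plan: obtain geometric information about $G$ from $H$, untwist the cocycle $a$ by induction on the derived length of $H$, and turn the resulting homomorphism into a conjugacy. Each of the three steps gets a different and more direct argument.

The first ingredient is the passage to a conjugacy. A continuous map $a\colon G \times X \to H$ is a \emph{cocycle} if $a(g'g,x) = a(g',g.x)a(g,x)$. It is \emph{cohomologous} to each of the cocycles $u(g.x)^{-1}a(g,x)u(x)$, where $u\colon X \to H$ is continuous. Cocycles which do not depend on $x$ are homomorphisms. An \emph{invariant charge} for $G \acts X$ is a finitely additive, $G$-invariant, real-valued function $\mu$ on the clopen subsets of $X$ with $\mu(X) = 1$. It is allowed to take negative values. Almost projectivity provides an invariant charge with values in $\Z$.

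\begin{theorem}
\label{conj}
Let $G \acts X$ and $H \acts Y$ be continuously orbit equivalent, topologically free systems, where $G$ is torsion-free and $G \acts X$ has an invariant charge. If the cocycle $a$ is cohomologous to a homomorphism, then the systems are conjugate.
\end{theorem}

For amenable $G$, this is the content of \cite[Theorem~1.6]{Li}, which is proved with F{\o}lner sets. We compute the index of the image of the homomorphism by measuring $X$, as one does in ergodic theory \cite{Fur,Popa}.

The second ingredient is the untwisting. A function $f$ from a group $\Gamma$ to an abelian group is \emph{almost invariant} if, for each $s \in \Gamma$, we have $f(s\gamma) = f(\gamma)$ for all but finitely many $\gamma$. We say that $\Gamma$ has \emph{at most one end} if every such function is constant outside a finite set. For finitely generated groups this is the usual notion.

\begin{theorem}
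\label{untwist}
If $G$ has at most one end and $G \acts X$ is almost $\Z G$-projective, then every continuous cocycle from $G \times X$ to a solvable group is cohomologous to a homomorphism.
\end{theorem}

This corresponds to \cite[Corollary~5.9]{Li}, and the idea of using the vanishing of $H^1(G,\Z G \otimes M)$ comes from there. Li's inductive step lifts a homomorphism by computing an obstruction in $H^2$, and then twists exact sequences in non-abelian cohomology. We only try to make the cocycle independent of $x$, so we can work modulo constant functions. Then there is no obstruction and nothing to twist.

The third ingredient supplies the hypothesis on ends.

\begin{theorem}
\label{ends}
Let $G$ be torsion-free and $H$ solvable, not both infinite cyclic. Let $G \acts X$ and $H \acts Y$ be continuously orbit equivalent, topologically free systems. If $G \acts X$ has a $\Z$-valued invariant charge, then $G$ has at most one end.
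\end{theorem}

This takes the place of the topological couplings, Gromov's theorem and the duality theory in \cite{Li}. The point is that an integer-valued charge forces $H$ to be torsion-free. Such solvable groups can be handled by hand, without Stallings' theorem on ends \cite{Sta}.

Ends were brought into this subject by Chung and Jiang \cite{CJ}, building on work of Schmidt \cite{Sch}; see also Cohen \cite{Coh}. Their cocycle rigidity theorems allow arbitrary discrete targets. However, they concern full shifts and subshifts with a specification property, and do not cover general almost $\Z G$-projective systems. For the passage to conjugacy, \cite{CJ} relies on Li's theorem.

In \S\ref{sec-basic}, we collect basic facts about cocycles and charges. Theorems~\ref{conj}, \ref{untwist} and~\ref{ends} are proved in \S\ref{sec-conj}, \S\ref{sec-untwist} and \S\ref{sec-ends}, and they are combined in \S\ref{sec-concl}. No proof relies on a result of \cite{Li}.

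\section{Continuous orbit equivalence, cocycles and charges}
\label{sec-basic}

Whenever two topologically free systems are continuously orbit equivalent, we identify $Y$ with $X$ by means of $\varphi$. Thus both groups act on $X$, and
\[
g.x = a(g,x).x, \qquad h.x = b(h,x).x \qquad (g \in G,\ h \in H,\ x \in X).
\]
We will often use that a continuous map from $X$ to a discrete set is locally constant and has finite image. The first lemma is standard (compare \cite[\S~2]{Li}).

\begin{lemma}
\label{cocycle}
The maps $a$ and $b$ are cocycles. For every $x \in X$, the maps $a(\cdot,x)\colon G \to H$ and $b(\cdot,x)\colon H \to G$ are mutually inverse bijections.
\end{lemma}

\begin{proof}
If continuous maps $p,q\colon X \to H$ satisfy $p(x).x = q(x).x$ for all $x$, then $p = q$, because $q(x)^{-1}p(x)$ fixes a neighbourhood of $x$ pointwise. This gives $a(g'g,x) = a(g',g.x)a(g,x)$ and $a(b(h,x),x) = h$. Now exchange the roles of $G$ and $H$.
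\end{proof}

\begin{lemma}
\label{charge}
An almost $\Z G$-projective system has a $\Z$-valued invariant charge.
\end{lemma}

\begin{proof}
Let $\pi\colon C(X,\Z) = \Z \oplus P \to \Z$ be the equivariant projection onto the constants, and put $\mu(U) = \pi(1_U)$.
\end{proof}

\begin{lemma}
\label{move}
Let $\mu$ be an invariant charge for $G \acts X$. Let $U \subseteq X$ be clopen and $p\colon U \to H$ continuous. If $x \mapsto p(x).x$ is injective on $U$, then its image is a clopen set of charge $\mu(U)$.
\end{lemma}

\begin{proof}
We have $p(x).x = b(p(x),x).x$. So $U$ splits into finitely many clopen pieces, each of which is moved by a single element of $G$.
\end{proof}

\section{From homomorphisms to conjugacies}
\label{sec-conj}

We show that $X$ is a disjoint union of copies of itself, one for each coset of the image of the homomorphism.

\begin{proof}[Proof of Theorem~\ref{conj}]
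Write $a(g,x) = u(g.x)\rho(g)u(x)^{-1}$, with $u\colon X \to H$ continuous and $\rho\colon G \to H$ a homomorphism. The injective map $a(\cdot,x)$ sends $\ker\rho$ into the finite set $u(X)u(x)^{-1}$. As $G$ is torsion-free, $\rho$ is injective.

For $r \in H$, consider the clopen set $X_r = u^{-1}(r\rho(G))$ and the continuous map
\[
\theta_r\colon X \to X, \qquad \theta_r(x) = (r\,u(x)^{-1}).x .
\]
We claim that $\theta_r$ is a bijection from $X$ onto $X_r$. If $y \in X_r$, say $u(y) = r\rho(g)$, then $a(g,y) = u(g.y)r^{-1}$, and so $\theta_r(g.y) = y$. Conversely, suppose that $y = \theta_r(x)$. By Lemma~\ref{cocycle}, there is $g \in G$ with $a(g,y) = u(x)r^{-1}$. Then $g.y = x$, so that
\[
u(x)r^{-1} = a(g,y) = u(x)\rho(g)u(y)^{-1},
\]
that is, $u(y) = r\rho(g)$. Thus $y \in X_r$. Moreover $y$ determines $g$, and hence $x = g.y$. This proves the claim.

By Lemma~\ref{move}, $\mu(X_r) = 1$ for every $r$. As $r$ runs through representatives of $H/\rho(G)$, the non-empty clopen sets $X_r$ partition the compact space $X$. Therefore $[H:\rho(G)]$ is finite and equal to $\mu(X) = 1$. So $\rho$ is an isomorphism and $\theta_e$ is a homeomorphism of $X$. Finally,
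\[
\theta_e(g.x) = (u(g.x)^{-1}a(g,x)).x = \rho(g).\theta_e(x). \qedhere
\]
\end{proof}

\section{Continuous cocycle rigidity via functions modulo constants}
\label{sec-untwist}

We start with a form of the classical relation between ends and first cohomology, which goes back to Specker \cite{Spe}. Tensor products are taken over $\Z$ and carry the diagonal action.

\begin{lemma}
\label{H1}
Let $G$ have at most one end, let $P$ be a projective $\Z G$-module, and let $N$ be any $\Z G$-module. If $c\colon G \to P \otimes N$ satisfies $c(st) = c(s) + s.c(t)$, then there is $u \in P \otimes N$ with $c(s) = u - s.u$ for all $s \in G$.
\end{lemma}

\begin{proof}
The conclusion passes to direct summands, so we may assume that $P$ is free. Then $P = \bigoplus_{g \in G} g.P_0$ for a subgroup $P_0$, and $P \otimes N = \bigoplus_{g \in G} g.M$ with $M = P_0 \otimes N$. This is the module of finitely supported functions $\xi\colon G \to M$, with $(s.\xi)(g) = \xi(s^{-1}g)$.

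Put $f(g) = -c(g^{-1})(e)$. Evaluating $c(g^{-1}s) = c(g^{-1}) + g^{-1}.c(s)$ at $e$ gives
\[
c(s)(g) = f(g) - f(s^{-1}g).
\]
Since $c(s)$ is finitely supported, $f$ is almost invariant. Subtracting a suitable constant from $f$, we obtain a finitely supported function $u$ as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{untwist}]
Let $a\colon G \times X \to H$ be a continuous cocycle, with $H$ solvable. For a normal subgroup $K$ of $H$, call $a$ \emph{constant modulo $K$} if the coset $a(g,x)K$ does not depend on $x$. This holds trivially for $K = H$. We show that if $a$ is constant modulo $K$, then it is cohomologous to a cocycle which is constant modulo $[K,K]$. Going down the derived series, we then reach a cocycle which is independent of $x$, that is, a homomorphism.

Every continuous map $X \to H/[K,K]$ lifts to a continuous map $X \to H$, because the groups are discrete. So we may divide by $[K,K]$ and assume that $K$ is abelian.

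Fix $x_0 \in X$ and put $\lambda(g) = a(g,x_0)$. Modulo $K$, this is a homomorphism. Hence $G$ acts on $K$ by $g.k = \lambda(g)k\lambda(g)^{-1}$, and on $C(X,K)$ by $(g.\xi)(x) = g.(\xi(g^{-1}.x))$. We write $C(X,K)$ additively. Since continuous maps $X \to K$ have finite image, $C(X,K) \cong C(X,\Z) \otimes K$. So the quotient of $C(X,K)$ by the constant functions is $P \otimes K$, where $P = C(X,\Z)/\Z$ is projective.

Define $c(g) \in C(X,K)$ by
\[
a(g,x) = c(g)(g.x)\,\lambda(g).
\]
The cocycle identity for $a$ reads
\[
c(st) = c(s) + s.c(t) + \kappa(s,t),
\]
where $\kappa(s,t) = \lambda(s)\lambda(t)\lambda(st)^{-1} \in K$ is a constant function. Thus Lemma~\ref{H1} applies to $c$ modulo constants. It yields $u \in C(X,K)$ such that $c(g) - u + g.u$ is a constant function for every $g$. Consequently
\[
u(g.x)^{-1}a(g,x)u(x) = \bigl(c(g) - u + g.u\bigr)(g.x)\;\lambda(g)
\]
does not depend on $x$.
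\end{proof}

\section{Continuous orbit equivalence and ends}
\label{sec-ends}

We first use that the charge takes integer values.

\begin{lemma}
\label{torsion}
In the situation of Theorem~\ref{ends}, $H$ is torsion-free.
\end{lemma}

\begin{proof}
Let $F$ be a finite subgroup of $H$. The finite set $B(x) = \{b(h,x) : h \in F\} \subseteq G$ is a locally constant function of $x$. By the cocycle identity,
\[
B(k.x) = B(x)\,b(k,x)^{-1} \qquad (k \in F).
\]
The elements $b(k,x)$, $k \in F$, are distinct, and the torsion-free group $G$ acts freely on its non-empty finite subsets by right translation. Hence the sets $B(k.x)$, $k \in F$, are distinct.

Fix a linear order on the finite subsets of $G$, and let $D$ be the clopen set of those $x$ for which $B(x)$ is the smallest of the sets $B(k.x)$, $k \in F$. For each $x \in X$, exactly one $k \in F$ satisfies $k.x \in D$. So $X = \bigsqcup_{k \in F} k.D$, and Lemma~\ref{move} gives $1 = |F|\,\mu(D)$. Since $\mu(D) \in \Z$, the group $F$ is trivial.
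\end{proof}

Recall that a torsion-free, virtually cyclic group $\Gamma$ is cyclic. (Let $N$ be an infinite cyclic normal subgroup of finite index. Its centraliser $\Gamma_0$ has index at most $2$, and the transfer $\gamma \mapsto \gamma^{[\Gamma_0:N]}$ embeds $\Gamma_0$ in $N$. An element $s \notin \Gamma_0$ would invert the cyclic group $\Gamma_0$, which contains $s^2$, so that $s^4 = e$.)

The next statement is classical. Its proof follows a familiar pattern from cocycle rigidity \cite{Sch,Popa,CJ}: compare the limits along the two directions of one element, and then use normality.

\begin{lemma}
\label{solvable}
A torsion-free solvable group $\Gamma$ which is not cyclic has at most one end.
\end{lemma}

\begin{proof}
Let $A$ be the last non-trivial term of the derived series. Pick $e \neq t \in A$, and let $\Lambda \supseteq A$ be the centraliser of $t$. Then $[\Lambda:\langle t \rangle] = \infty$. Otherwise $A$ would be virtually cyclic, hence cyclic, so that $[\Gamma:\Lambda] \leq 2$. Then $\Gamma$ would be virtually cyclic, hence cyclic.

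Let $f$ be an almost invariant function on $\Gamma$. The set $E = \{\gamma : f(t\gamma) \neq f(\gamma)\}$ is finite. So $f(t^n\gamma)$ is eventually constant as $n \to \pm\infty$, with value $f_\pm(\gamma)$, say, and $f_+ = f_- = f$ outside $\langle t \rangle E$. For $s \in \Lambda$ and $|n|$ large, we have
\[
f(t^n s\gamma) = f(s t^n\gamma) = f(t^n\gamma).
\]
Thus $f_+$ and $f_-$ are constant on every coset $\Lambda\gamma$. Such a coset consists of infinitely many cosets of $\langle t \rangle$, so it is not contained in $\langle t \rangle E$. Therefore $f_+ = f_-$ everywhere. It follows that $f$ differs from $f_+$ at only finitely many points of each of the finitely many cosets in $\langle t \rangle E$. So $f = f_+$ outside a finite set, and $f_+$ is almost invariant.

Now let $s \in \Gamma$ be arbitrary. Since $t$ and $sts^{-1}$ both lie in $A \subseteq \Lambda$, the finite set $\{\gamma : f_+(s\gamma) \neq f_+(\gamma)\}$ is invariant under left multiplication by $t$. Hence it is empty, and $f_+$ is constant.
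\end{proof}

It remains to carry this over to $G$. We use that the bijections in Lemma~\ref{cocycle} preserve large-scale geometry, as observed in \cite{Li} and \cite{MST}.

\begin{proof}[Proof of Theorem~\ref{ends}]
Fix $x \in X$. If $H$ is trivial, then so is $G$, and there is nothing to prove.

Suppose that $H = \Z$. Pick $e \neq t \in G$ and let $L = \max |a(t,\cdot)|$. By the cocycle identity, $|a(t^n g,x)| \leq Ln + |a(g,x)|$ for $n \geq 0$. Let $\langle t \rangle g_1, \dotsc, \langle t \rangle g_k$ be distinct cosets. Then $a(\cdot,x)$ maps the $km$ elements $t^n g_i$, $0 \leq n < m$, injectively into an interval of length $2Lm + 2\max_i |a(g_i,x)|$. Letting $m \to \infty$, we get $k \leq 2L$. So $G$ is virtually cyclic, hence infinite cyclic, contrary to our assumption.

We may therefore assume that $H$ is not cyclic. By Lemmas~\ref{torsion} and~\ref{solvable}, it has at most one end. Let $f$ be an almost invariant function on $G$, and put $f'(h) = f(b(h,x))$. For fixed $k \in H$, we have
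\[
b(kh,x) = b(k,h.x)\,b(h,x),
\]
and the first factor takes only finitely many values as $h$ varies. Since $b(\cdot,x)$ is injective, $f'$ is almost invariant, hence constant outside a finite set. Since $b(\cdot,x)$ is surjective, the same holds for $f$.
\end{proof}

\section{Conclusions}
\label{sec-concl}

We can now put the three ingredients together.

\begin{theorem*}[Theorem~\ref{main}]
Let $G$ be torsion-free and $H$ solvable, not both infinite cyclic. Let $G \acts X$ and $H \acts Y$ be continuously orbit equivalent, topologically free systems, with $G \acts X$ almost $\Z G$-projective. Then the systems are conjugate.
\end{theorem*}

\begin{proof}
By Lemma~\ref{charge}, $G \acts X$ has a $\Z$-valued invariant charge. So $G$ has at most one end by Theorem~\ref{ends}. By Theorem~\ref{untwist}, the cocycle $a$ is cohomologous to a homomorphism, and Theorem~\ref{conj} gives the conjugacy.
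\end{proof}

\begin{proof}[Proof of Theorem~\ref{Li}]
In case (i), $G$ is torsion-free, and $H$ is solvable and not infinite cyclic. In case (ii), $H$ is solvable and $G$ is not infinite cyclic. Moreover, a duality group has finite cohomological dimension and is therefore torsion-free \cite[Chapter~VIII, \S\S~2 and~10]{Bro}. So Theorem~\ref{main} applies in both cases.
\end{proof}

\end{document}
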